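# Exact tree-level stability of $R$ parity in supersymmetric models extended by $U(1)_{B-L}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the tree-level vacuum problem of the $R$-parity-conserving $B-L$ supersymmetric standard model to a problem in one variable. The reduction holds for complex VEVs, any number of generations and arbitrary gauge kinetic mixing, given real flavour-diagonal couplings and negligible Dirac neutrino Yukawa couplings. At most two right-handed sneutrino VEVs are needed to reach the global minimum. For three generations, the $R$-parity-conserving vacuum is stable if and only if one explicit inequality holds along at most twelve curves, each given in closed form. We show that searches with real VEVs can classify an unstable vacuum as stable. We also show that the global minimum can break CP, but that this is unavoidable only if two Majorana Yukawa couplings differ by less than a factor $2+\sqrt3$.

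## I. Introduction

A phenomenologically acceptable minimum of a scalar potential need not be the deepest one. In supersymmetric models there are so many scalars that analytic stability conditions are usually derived along selected directions in field space [1, 2]. More complete searches solve the tadpole equations numerically, one parameter point at a time [3, 4].

The question is particularly relevant when $U(1)_{B-L}$ is gauged in order to explain $R$ parity. If $B-L$ is broken by a pair of bilepton fields, $R$ parity survives [5]. If a right-handed sneutrino (R-sneutrino) also acquires a vacuum expectation value (VEV), it does not. We call the model with bileptons the BLSSM.

Fileviez Pérez and Spinner [6] decided between these cases using the signs of the soft masses. Camargo-Molina, O'Leary, Porod and Staub [7] showed by homotopy continuation that this test is neither necessary nor sufficient, and that many apparently acceptable points have deeper $R$-parity-violating minima. They obtained trends but no criterion, and later work has also relied on case-by-case checks [8]. The computing cost restricted their scans to either real VEVs or a single generation.

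Here we give a necessary and sufficient criterion at tree level with neither restriction. The idea is to minimize the singlet potential at a fixed value of its $B-L$ $D$-term. This limits the number of sneutrino VEVs, and for a given Lagrange multiplier the remaining equations can be solved by radicals.

Sec. II sets up the potential and Sec. III classifies its minima. Sec. IV gives the criterion, an example and a comparison with earlier work. We conclude in Sec. V. The appendix constructs a CP-violating global minimum.

## II. The model

### A. Particle content and superpotential

The MSSM is extended by $n$ superfields $\hat\nu^c_i$ and the bileptons $\hat\eta,\hat{\bar\eta}$, with $B-L$ charges $\tfrac12,-1,+1$. With the signs of the tadpole equations of Ref. [7], the new terms are

$$
\begin{aligned}
W&\supset-\mu'\hat\eta\hat{\bar\eta}+\sum_iY_i\,\hat\eta\,\hat\nu^c_i\hat\nu^c_i,\\
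V_{\rm soft}&\supset m_\eta^2|\eta|^2+m_{\bar\eta}^2|\bar\eta|^2+\sum_im_i^2|\tilde\nu^c_i|^2+\Big(\sum_iA_iY_i\,\eta\,\tilde\nu_i^c\tilde\nu_i^c-b\,\eta\bar\eta+{\rm c.c.}\Big).
\end{aligned}\tag{1}
$$

We set the Dirac coupling $Y_\nu\lesssim10^{-5}$ and its soft term to zero, and return to them in Sec. IV C. All parameters are real, and the soft terms are diagonal in the same basis as $Y_i$. This includes the constrained model of Ref. [7], but we do not assume universality.

It is convenient to use the variables

$$
x=\eta,\quad y=\bar\eta^*,\quad Z_i=Y_i(\tilde\nu_i^{c*})^2,\quad Z=\sum_iZ_i,\quad S=|y|^2-|x|^2+\sum_i\frac{|Z_i|}{2Y_i}.\tag{2}
$$

A gauge transformation multiplies $x$, $y$ and all $Z_i$ by a common phase. With $\mu_1^2=m_\eta^2+\mu'^2$ and $\mu_2^2=m_{\bar\eta}^2+\mu'^2$, the singlet $F$-terms and soft terms are

$$
\begin{aligned}
V_s={}&\mu_1^2|x|^2+\mu_2^2|y|^2-2\,{\rm Re}\big[y^*(bx+\mu'Z)\big]+|Z|^2\\
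&+\sum_i\Big[2A_i\,{\rm Re}(x^*Z_i)+\big(m_i^2+4Y_i^2|x|^2\big)\frac{|Z_i|}{Y_i}\Big].
\end{aligned}\tag{3}
$$

By an *input vacuum* we mean a tachyon-free minimum with non-zero Higgs and bilepton VEVs, no other VEVs, and $\tan\beta'=v_\eta/v_{\bar\eta}\neq1$. We assume throughout that

$$
Y_i>0,\qquad\mu'\neq0,\qquad b>0,\qquad\mu_1^2+\mu_2^2>2b.\tag{4}
$$

The last inequality is automatic if an input vacuum exists, since then $\mu_1^2+\mu_2^2=b(\tan\beta'+\cot\beta')$.

### B. The doublet sector

The MSSM scalars feel the singlets only through $S$. Minimizing over them therefore gives

$$V=V_s+\Phi(S).$$

Sec. III uses no property of $\Phi$, so it remains valid when charged and coloured VEVs are allowed.

For the neutral fields considered in Ref. [7], $\Phi$ is explicit. Let $l=\sum_i|\tilde\nu_{L,i}|^2$, $P=|H_d^0|^2-|H_u^0|^2+l$, $G^2=g_1^2+g_2^2$ and $g=g_{BL}$. With the kinetic-mixing coupling $\bar g$,

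$$
V_D=\tfrac18G^2P^2+\tfrac12X^2,\qquad X=g\,(S-l/2)-\bar gP/2.\tag{5}
$$

At fixed $l$, the slepton mass terms are at least $m_L^2l$, where $m_L^2$ is the smallest soft slepton mass squared. At fixed $P-l$, the Higgs mass terms have infimum $\max_\pm p_\pm(P-l)$, where

$$
2p_\pm=m_{H_d}^2-m_{H_u}^2\pm\sqrt{(m_{H_d}^2+m_{H_u}^2+2\mu^2)^2-4B_\mu^2}.
$$

What remains is a convex quadratic programme in $P$ and $l\ge0$. We write $X^2/2=\max_d\,[dX/g-d^2/2g^2]$ and exchange the minimum and the maximum, as is allowed for such a programme. This gives

$$
\Phi(S)=\max_{\substack{p_-\le p\le p_+\\ p+d/2\le m_L^2}}\Big[dS-\frac{d^2}{2g^2}-\frac2{G^2}\Big(p-\frac{\bar gd}{2g}\Big)^2\Big].\tag{6}
$$

This is the maximum of a concave quadratic over a polygon, so $\Phi$ is piecewise quadratic.

The input vacuum has energy $V_0=-V_D$, evaluated at its VEVs. No neutral configuration with all $Z_i=0$ lies below it. Indeed, $V_D$ is convex in $(P,l,S)$ and so lies above its tangent plane at the input vacuum. Hence $V-V_0$ is bounded below by a sum of quadratic forms in the Higgs, bilepton and left-handed sneutrino fields. The first two are $2\times2$ forms which annihilate the VEVs and whose traces are the pseudoscalar masses squared. The third is the sneutrino mass matrix. All three are positive semidefinite.

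## III. Minimizing the potential

We want the minimum of $V_s$ at a given value of $S$. This minimum exists. At fixed $S$, a bound on $|x|$ bounds all the fields. For $|x|\ge1$ in fixed units, we have $|y|\le|x|+\sqrt{|S|}$ and

$$|x|\,\big||y|-|x|\big|\le|S|+\sum_i|Z_i|/2Y_i .$$

For some constant $C$ it follows that

$$
V_s\ge(\mu_1^2+\mu_2^2-2b)|x|^2-C+\sum_i\big(4Y_i^2|x|^2-C|x|\big)|Z_i|/Y_i,
$$

which diverges with $|x|$.

We call a generation *active* if $Z_i\ne0$. Among all minimizers we choose one with the fewest active generations, and we suppose that it has at least one.

### A. Tadpole equations

Since $\partial S/\partial|Z_i|\neq0$, there is a multiplier $d$ such that $V_s+dS$ is stationary in $x$, $y$ and the active $Z_i$. Its second variation is non-negative on variations with $\delta S=0$.

The equation for $y$ is $(\mu_2^2+d)y=c$, where $c=bx+\mu'Z$. We first show that $\mu_2^2+d>0$.

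- If $c\neq0$, minimizing over the phase of $y$ gives $y^*c>0$, and the claim follows.
- If $c=0$ and $y\neq0$, every phase of $y$ gives a minimizer with $d=-\mu_2^2$. This is impossible, because the equation for $x$ contains the term $-by$.
- If $c=y=0$, take any $\delta y$ and any $\delta x\ne0$ with ${\rm Re}(x^*\delta x)=0$, so that $\delta S=0$. The second variation contains $\delta y$ only through $(\mu_2^2+d)|\delta y|^2-2b\,{\rm Re}(\delta y^*\delta x)$. Its non-negativity requires $\mu_2^2+d>0$.

We may therefore define

$$
\begin{aligned}
k&=1-\frac{\mu'^2}{\mu_2^2+d},&M&=\mu_1^2-d-\frac{b^2}{\mu_2^2+d},\\
a_i&=A_i-\frac{b\mu'}{\mu_2^2+d},&\nu_i&=\frac{m_i^2+d/2+4Y_i^2|x|^2}{2Y_i},
\end{aligned}\tag{7}
$$

and $\omega=m_{\bar\eta}^2+d=k(\mu_2^2+d)$. Completing the square in $y$ gives

$$
V_s+dS=(\mu_2^2+d)\Big|y-\frac{bx+\mu'Z}{\mu_2^2+d}\Big|^2+U_d,\tag{8}
$$

$$
U_d=M|x|^2+k|Z|^2+2\sum_i\big[a_i\,{\rm Re}(x^*Z_i)+\nu_i|Z_i|\big].\tag{9}
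$$

With $e_i=Z_i/|Z_i|$, the remaining tadpole equations are

$$
\nu_ie_i+a_ix+kZ=0\qquad(i\ \text{active}),\tag{10}
$$

$$
\Big(M+4\sum_iY_i|Z_i|\Big)x+\sum_ia_iZ_i=0.\tag{11}
$$

Now hold $x$ fixed and shift $y$ and the active $Z_i$ by finite amounts, with $Z_i'=Z_i+\delta Z_i$. Eqs. (8)–(10) give the exact identity

$$
\Delta(V_s+dS)=|\delta Z-\mu'\delta y|^2+\omega|\delta y|^2+2\sum_i\nu_i\big[|Z_i'|-{\rm Re}(e_i^*Z_i')\big].\tag{12}
$$

The $i$th term of the sum vanishes for a radial shift $\delta Z_i=t_ie_i$. For a small shift it equals $\nu_i[{\rm Im}(e_i^*\delta Z_i)]^2/|Z_i|$ to second order.

A radial shift with $\sum t_ie_i=0$ and $\sum t_i/Y_i=0$ changes neither $V_s$ nor $S$. It could be continued until some $Z_i$ vanished, contrary to our choice of minimizer. As in Carathéodory's theorem, we conclude:

> $(*)$ The vectors $(e_i,1/Y_i)\in\mathbb C\times\mathbb R$ of the active generations are linearly independent over $\mathbb R$.

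From now on we choose the gauge in which $x$ is real. If $x=0$, we use the remaining freedom to make $Z$ real.

### B. CP-conserving minima

Suppose that $kZ$ is real. By Eq. (10), $Z_i$ is real unless $\nu_i=0$. The combination $Z-\mu'y=kZ-\mu'bx/(\mu_2^2+d)$ is also real, and so is $y$ unless $k=0$. By Eq. (12), replacing $y$ and all $Z_i$ by their real parts leaves $V_s+dS$ unchanged. The replacement does not increase $S$.

If the replacement changes anything, then either two active $\nu_i$ vanish, or $k=0$ and one of them does. In these two cases, respectively, $\delta Z_i=-\delta Z_j$ or $\delta Z_i=\mu'\delta y$ is a real direction along which $V_s+dS$ is constant and $S\to\infty$. Moving along it restores $S$. We may thus take the minimizer to have real $x$, $y$ and $Z_i$.

By $(*)$, at most two generations are then active. If there are two, with $\sigma=e_ie_j=\pm1$, then $Y_i\neq\sigma Y_j$.

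In the latter case $k>0$. Any small real $\delta y$ can be compensated by radial shifts of $Z_i$ and $Z_j$ which keep both $Z-\mu'y$ and $S$ fixed. Eq. (12) then gives $\Delta V_s=\omega\,\delta y^2$, so $\omega\ge0$. If $\omega=0$, we could increase $|y|$ until one of the two VEVs vanished, which is excluded.

### C. CP-violating minima

Suppose now that $kZ$ is not real, and take $x>0$. Eq. (10) shows that no active $\nu_i$ vanishes and that

$$
Z_i=\rho_i(a_ix+kZ),\qquad\rho_i=-|Z_i|/\nu_i.\tag{13}
$$

Summing over $i$ and taking imaginary and real parts gives

$$k\sum_i\rho_i=1,\qquad\sum_i\rho_ia_i=0.$$

The active $a_i$ cannot all vanish. If they did, $U_d$ would be invariant under a common rotation of the $Z_i$. With $y$ chosen to cancel the square in Eq. (8), this rotation changes $S$ at a rate proportional to $b\mu'x\,{\rm Im}Z\neq0$. We could then vary $u=x^2$ and one active $|Z_1|$ freely at fixed $S$. But $U_d$ is quadratic in these two variables, with a term $4Y_1u|Z_1|$ and no $u^2$ term, so it has no local minimum. In particular, at least two generations are active.

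Next we impose $\delta Z=\mu'\delta y$ and $\delta S=0$ on infinitesimal variations at fixed $x$. These are three real conditions, so every four-dimensional space of variations contains a non-zero solution. By $(*)$, that solution is not a purely radial shift of the $Z_i$. We use this twice.

1. If $k<0$, take two radial shifts and a complex $\delta y$. The solution has $\delta y\neq0$, so Eq. (12) is negative at second order. Hence $k>0$. Since $\sum\rho_i=1/k$, some $\nu_i$ is negative; we call it $\nu_1$.
2. If three generations are active, take three radial shifts and the phase of $Z_1$. If two are active and both $\nu_i$ are negative, take both radial shifts and both phases. In either case Eq. (12) is again negative.

Exactly two generations are therefore active, with $\nu_1<0<\nu_2$. It follows that $a_1\ne a_2$ and

$$
\rho_1=\frac{a_2}{k(a_2-a_1)}>0,\qquad\rho_2=\frac{a_1}{k(a_1-a_2)}<0,\qquad a_1a_2>0.\tag{14}
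$$

Since $\sum a_iZ_i=-a_1a_2x/k$ and $|Z_i|=-\rho_i\nu_i$, Eq. (11) becomes linear in $x^2$:

$$
8x^2\sum_i\rho_iY_i^2=M-\frac{a_1a_2}k-\sum_i\rho_i(2m_i^2+d).\tag{15}
$$

### D. The range of Yukawa couplings allowing CP violation

We now regard the $\rho_i$ as the functions of $d$ in Eq. (14). Then, identically,

$$
U_d=\frac{a_1a_2}k\Big|x+\frac{kZ_1}{a_2}+\frac{kZ_2}{a_1}\Big|^2+\sum_{i=1}^2\frac{(|Z_i|+\rho_i\nu_i)^2}{\rho_i}+L(u,d),\tag{16}
$$

$$L(u,d)=\Big(M-\frac{a_1a_2}k\Big)u-\sum_i\rho_i\nu_i^2 .$$

The first term is the familiar triangle condition on CP-violating phases [9]. At our minimizer all the squares vanish and the triangle is non-degenerate.

For nearby $(u',d')$, choose $y$, $|Z_1|$ and the phases so that every square in Eqs. (8) and (16) vanishes except the one multiplying $1/\rho_2<0$. Along this family $\partial S/\partial|Z_2|\neq0$, since otherwise there would be a negative second variation with $\delta S=0$. We can therefore adjust $|Z_2|$ to keep $S$ fixed, which gives

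$$\min V_s\le L(u',d')-d'S,$$

with equality at $(u,d)$. The Hessian of $L$ must thus be positive semidefinite.

To evaluate the Hessian, define

$$\theta=\frac{\mu'^2}{\omega}=\frac1k-1>0,\qquad\lambda_1=1-\lambda_2=\frac{A_2-b/\mu'}{A_2-A_1}.$$

The differences $\rho_i-\theta\lambda_i$ do not depend on $d$, and

$$
L=(\mu_1^2-d-A_1A_2)u-\sum_i(\rho_i-\theta\lambda_i)\nu_i^2-\theta J,\qquad J=\sum_i\lambda_i\nu_i^2-\lambda_1\lambda_2(A_1-A_2)^2u.
$$

At the minimizer, Eq. (10) gives $(A_1-A_2)x=\nu_2e_2-\nu_1e_1$. With $s_i=\lambda_i\nu_i/\omega$, this implies

$$J/\omega^2=|s_1e_1+s_2e_2|^2\ge(|s_1|-|s_2|)^2 .$$

Along the direction $(\delta u,\delta d)=(t,1)$, each $\nu_i$ changes at the rate $\gamma_i=1/(4Y_i)+2Y_it$. The second-order Taylor coefficient of $L$ in this direction is

$$
L_2(t)=-t-\sum_i\rho_i\gamma_i^2+\theta\Big[2\sum_is_i\gamma_i-\frac J{\omega^2}-\frac{\lambda_1\lambda_2(A_1-A_2)^2}\omega\,t\Big],\tag{17}
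$$

and it must be non-negative for all $t$. Large $t$ requires $\sum\rho_iY_i^2\le0$. Since $\rho_1>|\rho_2|$, we find $Y_1<Y_2$. There are now two cases.

If $\lambda_1\lambda_2\ge0$, then $s_1\le0\le s_2$. At $t=0$ we have $\gamma_1>\gamma_2>0$. Using $\rho_1+\rho_2=1+\theta$, we obtain

$$L_2\le-\gamma_2^2-\theta(\gamma_2-s_1-s_2)^2<0,$$

so this case is excluded.

If $\lambda_1\lambda_2<0$, then $s_1s_2>0$. At $t=-1/(8Y_1Y_2)$ we have $\gamma_1=-\gamma_2=(Y_2-Y_1)/(4Y_1Y_2)$, and

$$
L_2<\frac1{8Y_1Y_2}-\gamma_1^2-\theta(\gamma_1-s_1+s_2)^2.
$$

Non-negativity requires $(Y_2-Y_1)^2<2Y_1Y_2$, that is,

$$
Y_1<Y_2<(2+\sqrt3)\,Y_1.\tag{18}
$$

## IV. Results

### A. The stability criterion

The minimizers found in Sec. III lie on three kinds of curves. On each of them $x$ is real, $d>-\mu_2^2$, $y=(bx+\mu'Z)/(\mu_2^2+d)$, and all $Z_i$ not mentioned vanish. The functions $k,M,a_i,\nu_i$ are those of Eq. (7).

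**Type I: one sneutrino.** For each $i$ and each $d$, $x$ is a real root of the cubic

$$
(\nu_i+a_ix)(4Y_ix+a_i)=kMx,\tag{19}
$$

and $Z_i>0$ solves $kZ_i=-(\nu_i+a_ix)$ and $(4Y_ix+a_i)Z_i=-Mx$.

**Type II: two sneutrinos, CP conserved.** Take $i<j$ and $\sigma=\pm1$ with $Y_i\ne\sigma Y_j$. The difference of the two equations (10) gives, for each $x$,

$$
d=8\sigma Y_iY_jx^2+\frac{4\sigma Y_iY_j(A_i-A_j)x+2\sigma Y_jm_i^2-2Y_im_j^2}{Y_i-\sigma Y_j}.\tag{20}
$$

The VEVs follow from the linear equations

$$
k(Z_i+Z_j)=-(\nu_i+a_ix),\qquad(4Y_ix+a_i)Z_i+(4\sigma Y_jx+a_j)Z_j=-Mx.
$$

We keep the points with $k>0$, $Z_i>0$ and $\sigma Z_j>0$. For $\sigma=-1$ the two sneutrino VEVs have a relative phase of $\pi/2$.

**Type III: two sneutrinos, CP violated.** Take a pair, labelled $1,2$, which satisfies Eq. (18) and has $A_1\neq A_2$. For each $d$ with $k>0$, Eqs. (14) and (15) give $\rho_i$ and $x>0$. If both $\rho_i\nu_i$ are negative, the complex number $kZ$ is an intersection point of the two circles $|a_ix+kZ|=|\nu_i|$, when these meet. Then $Z_i=\rho_i(a_ix+kZ)$.

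The linear equations for the $Z_i$, or Eq. (15), can degenerate at isolated points. All their solutions are then kept, which adds at most a line. For three generations there are at most $3+6+3=12$ curves. They depend neither on the gauge couplings nor on any MSSM parameter.

Every point of these curves is a field configuration satisfying Eq. (10). Multiplying that equation by $Z_i^*$ and summing gives $U_d=Mx^2-k|Z|^2$. The energy along the curves is therefore

$$
E=Mx^2-k|Z|^2-dS+\Phi(S),\tag{21}
$$

with $S$ from Eq. (2) and $\Phi$ from Eq. (6).

For every $S$, the minimum of $V_s$ is attained either on these curves or with all $Z_i=0$. In the second case $V\ge V_0$ by Sec. II B. We have thus proved our main result.

> **Criterion.** Under assumptions (4), the infimum of the tree-level potential over all complex VEVs of $H_d^0,H_u^0,\eta,\bar\eta,\tilde\nu_{L,i},\tilde\nu^c_i$ is $\min(V_0,\inf E)$. The input vacuum is a global minimum if and only if
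> $$E\ge V_0\quad\text{along all curves of types I, II and III.}\tag{22}$$

Because $S$ was arbitrary, the criterion also detects directions in which the potential is unbounded from below.

### B. An instability invisible with real VEVs

The configuration $x=y=0$, $Z_i=-Z_j$ has no $F$-term. With vanishing doublets, its energy is $\bar m^2R+g^2R^2/8$, where $R=|\tilde\nu^c_i|^2+|\tilde\nu^c_j|^2$ and $\bar m^2$ is the weighted mean below. Stability therefore requires

$$
\bar m^2\equiv\frac{Y_jm_i^2+Y_im_j^2}{Y_i+Y_j}\ \ge\ -g\sqrt{|V_0|/2}\ \simeq\ -\tfrac14m_{Z'}^2|\cos2\beta'|,\tag{23}
$$

however large the Yukawa couplings are. The last form neglects electroweak-scale terms. The following example attains this bound.

Take three identical generations and, in TeV units,

$$
\bar g=0,\quad g=Y_i=\mu'=\tfrac12,\quad A_i=0,\quad b=5,\quad\mu_1^2=\tfrac74,\quad\mu_2^2=\tfrac{17}2,\quad m_i^2=m^2,
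$$

with $m_L^2\ge2$ and $\tan\beta>1$. The input vacuum has $x=5$, $y=4$ and $d=-9/4$, so $m_{Z'}\simeq4.5$ TeV. We drop the constant electroweak energy. Then $V_0=-81/8$, and Eqs. (6) and (8) give $V\ge U_d-2d^2$ for any $|d|\le9/4$. We write $u=|x|^2$, so that $\nu=m^2+d/2+u$.

The configuration above, with the doublets at their input values, has minimum energy $-8m^4$ for $m^2<0$. The input vacuum is therefore unstable for $m^2<-9/8$.

Since $V$ increases with $m^2$, stability for $m^2\ge-9/8$ need only be shown at $m^2=-9/8$. Whenever $\nu\ge0$,

$$U_d\ge(M-a^2/k)\,u=\Big[\tfrac74-d-\frac{25}{33/4+d}\Big]u .$$

We choose $d$ according to the value of $u$:

- For $u\le9/8$, take $d=9/4-2u$. Then $\nu=0$ and $V\ge-4u-2d^2\ge V_0+5u$.
- For $9/8\le u\le7$, take $d=0$. Then $V\ge-1.3u>V_0$.
- For $u\ge7$, take $d=-9/4$. Then $M=0$, $k>0$ and $\nu>|ax|$, so $V\ge V_0$. This step holds for all $m^2\ge-9/4$.

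The exact threshold is thus $m^2=-9/8$, in agreement with Eq. (23).

With real VEVs, all $Z_i$ are non-negative and $\sum|Z_i|=|Z|$. Hence

$$U_d\ge Mu-\big[\min(0,\nu-|ax|)\big]^2/k .$$

Take $m^2=-9/4$ and $d=0$, where $M>-1.2$, $k>0.97$ and $|a|<0.3$. This gives $V>-9$ for $u\le3$ and $V>-8.4$ for $3\le u\le7$. Larger $u$ was covered above.

For $-9/4\le m^2<-9/8$, a search with real VEVs therefore finds a tachyon-free input vacuum and nothing deeper. A search with one complex sneutrino VEV finds the same, since it obeys the same bound. The true minimum is deeper and is of type II with $\sigma=-1$.

### C. Comparison with previous work

Ref. [6] solved the one-generation tadpole equations approximately, for a sneutrino VEV much larger than the bilepton VEVs. Type I is the exact solution. In the model without bileptons, only one R-sneutrino needs a large VEV [10]. Here two can be required, but never three.

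Ref. [7] reports about twenty minutes per parameter point for ten real degrees of freedom, and about ten days for fifteen. Eq. (22) treats all ten complex fields through explicit functions of one variable. It also explains two of the numerical findings of that work.

- No tree-level point was found whose global minimum conserves $R$ parity but differs from the input vacuum. This follows from Sec. II B.
- Complex phases gave nothing new in the one-generation treatment of the hierarchical scan. By Secs. III B and III C, the global minimum can always be chosen real for one generation. By Eq. (18), it can be chosen CP conserving for all three generations of that scan.

However, the relative phases of the R-sneutrinos cannot be rotated away, because they enter the $F$-term of $\eta$. Taking all VEVs real, as in the democratic scan of Ref. [7], omits type II with $\sigma=-1$ and type III. Sec. IV B shows that this can change the verdict. That example is specified at the low scale, and we have not determined how many points of the constrained model are affected.

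Spontaneous CP violation is forbidden at tree level in the $\mathbb Z_3$-symmetric NMSSM [11] and in multi-doublet extensions of the MSSM [12]. The appendix shows that it does occur in the BLSSM, so type III cannot be dropped from the classification of global minima.

Our analysis has two limitations. First, it is a tree-level result, and does not replace the one-loop and tunnelling calculations of Ref. [7].

Second, it sets $Y_\nu=0$. The omitted terms are at least quadratic in $R$-odd fields, so they leave the input vacuum and $V_0$ unchanged. They also vanish uniformly on bounded regions of field space as $Y_\nu\to0$. An instability therefore persists for small enough $Y_\nu$. Stability persists in any bounded region, provided that the input vacuum is the only global minimum and has no massless physical scalars. Remote minima with VEVs of order $m_{\rm soft}/Y_\nu$ [13] are not covered.

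## V. Conclusion

We have found a necessary and sufficient condition for the tree-level stability of $R$ parity in the BLSSM with real, flavour-diagonal couplings and negligible $Y_\nu$. Whatever the number of generations, the lowest energy is reached with at most two R-sneutrino VEVs. For three generations it suffices to evaluate the energy (21) along at most twelve explicit curves.

The curves with two sneutrinos matter. They contain instabilities that real-VEV and one-generation searches both miss. They also allow spontaneous CP violation, although the lowest energy can always be reached without it unless two Majorana Yukawa couplings lie within a factor $2+\sqrt3$ of each other.

## Appendix: A CP-violating global minimum

Take two generations, $\bar g=0$ and sufficiently heavy sleptons. The shift

$$(\mu_1^2,\mu_2^2,m_i^2)\to(\mu_1^2+c,\ \mu_2^2-c,\ m_i^2-c/2)$$

adds $-cS$ to $V_s$. We quote the masses before a shift with $c=g^2S_*$, where $S_*$ is fixed below. Up to a constant, Eq. (6) then gives

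$$
V\ge V_s+d(S-S_*)-\frac{d^2}{2g^2}\tag{A1}
$$

for all $d$ used here, with equality for $d=0$ and $S=S_*$.

In arbitrary mass units and for small $\epsilon>0$, let

$$
g=3,\quad\mu'=10,\quad\mu_2^2=200,\quad b=101,\quad Y_{1,2}=1\mp15\epsilon,\quad A_{1,2}=5.1\mp\epsilon.
$$

At $d=0$ we have $k=\tfrac12$, $\theta=1$, $\omega=100$, $a_{1,2}=\tfrac1{20}\mp\epsilon$ and $\rho_{1,2}=1\pm1/(20\epsilon)$. Choose the $m_i^2$ so that $\nu_{1,2}=\mp20\epsilon$ at $(u,d)=(1,0)$, and choose $\mu_1^2$ so that Eq. (15) holds there.

This defines a type III point with $kZ=-\tfrac1{20}\pm i\sqrt{399}\,\epsilon$ and $|Z_{1,2}|=1\pm20\epsilon$. Let $S_*$ be its value of $S$. As $\epsilon\to0$, we have $\mu_1^2\to43.01$, $m_i^2\to-4$, $S_*\to\tfrac14$ and $V\to-8$.

**Local step.** The function $F(u,d)=L(u,d)-dS_*-d^2/18$ is stationary at $(1,0)$, where it equals the energy of this point. It is smooth in $\epsilon$ at $\epsilon=0$, because $\rho_1+\rho_2$, $\epsilon\rho_1$ and $(\nu_1-\nu_2)/\epsilon$ are smooth. In the limit,

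$$s_i\to\tfrac12,\qquad J/\omega^2\to\tfrac1{400},\qquad-\lambda_1\lambda_2(A_1-A_2)^2/\omega\to\tfrac14 .$$

With $\gamma=\tfrac14+2t$, Eq. (17) gives

$$
L_2-\tfrac1{18}\ \to\ \gamma^2+\tfrac18\gamma+\tfrac{73}{800}-\tfrac1{18}>0\qquad\text{for all }\gamma .
$$

So $(1,0)$ is the strict minimum of $F$ in a neighbourhood that does not depend on $\epsilon$.

**Localization.** At $\epsilon=0$ and for $\nu\ge0$,

$$U_d\ge(M-a^2/k)\,u=\Big[17-d-\frac{2500}{100+d}\Big]u .$$

For $u\le3$, choose $d=8(1-u)$, so that $\nu=0$. Eq. (A1) becomes

$$
V\ge-8+d^2\Big[\frac3{32}-\frac1{18}-\frac u{4(100+d)}\Big],
$$

and the bracket is positive. For $u\ge3$, keep $d=-16$; the bound then grows linearly with $u$. Thus every global minimum at $\epsilon=0$ has $u=1$.

The linear growth persists for small $\epsilon$, since $\nu_i\ge\epsilon|x|$ for $u\ge4$. For $u\le4$, Eq. (A1) with one large value of $d$ bounds $y$ and the $Z_i$. Global minima therefore exist, are bounded uniformly in $\epsilon$, and have $u\to1$ as $\epsilon\to0$.

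**Final step.** Given such a minimum, choose $d$ so that $|Z_2|=-\rho_2\nu_2$. Since $\rho_2$ is of order $-1/\epsilon$, there is a solution $d=8(1-u)+O(\epsilon)$. It removes the only negative term in Eq. (16), so

$$V\ge F(u,d)\ge F(1,0).$$

Equality requires $(u,d)=(1,0)$ and the vanishing of all the squares. For small $\epsilon>0$, the only global minima are thus the type III point and its complex conjugate, up to symmetries.

Dividing $g$ and the $Y_i$ by five, while multiplying the singlet fields by five, only rescales the singlet potential. The same conclusion therefore holds for $g=0.6$ and $Y_i\simeq0.2$.
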